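\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\g{{\mathfrak g}}
\def\L{{\mathcal L}}
\def\M{{\mathcal M}}
\def\tr{\operatorname{tr}}
\def\p{\partial}

\begin{document}

\title{Nonlinear Poisson brackets, vertex Poisson algebras and vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vertex algebras with prescribed $C_2$-algebra are constructed for a class of nonlinear Poisson brackets that contains all Lie algebroids on affine space. A cubic Poisson bracket in four variables is shown to come from no vertex algebra, and its vertex Poisson algebra is shown to have no deformation quantization.
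\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras (see [B], [FLM]) and Poisson algebras are linked in two directions. Zhu [Zh] attached to each vertex algebra $V$ a Poisson algebra $P_2(V)=V/C_2(V)$. Conversely, Dong, Li and Mason built a vertex algebra from each vertex Lie algebra and deduced that the symmetric algebra $S(\g)$ of any Lie algebra has the form $P_2(V)$ ([DLM], Theorem 4.8 and Corollary 5.15). So every linear Poisson bracket comes from a vertex algebra. For associative algebras, Kontsevich [Ko] showed that linearity is not needed: every Poisson bracket on $\C[u^1,\dots,u^n]$ has a formal quantization. One would like to know whether the same holds for vertex algebras.

In this paper we first extend the realization theorem of [DLM] to nonlinear brackets in finitely many variables. We prove that a polynomial Poisson algebra has the form $P_2(V)$, with $V$ freely generated, whenever its variables can be given weights in $[0,4/3)$ so that the bracket lowers weight by at least one (Theorem \ref{tpos}). This covers brackets of arbitrarily high degree, among them those of all Lie algebroids on affine space.

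We then show that the theorem cannot be extended to all brackets. Let $R=\C[x,y,z,t]$ with
\begin{equation}\label{eR}
\begin{gathered}
\{x,y\}=z,\qquad \{y,z\}=x^3,\qquad \{z,x\}=y^3,\\
\{t,x\}=tx,\qquad \{t,y\}=ty,\qquad \{t,z\}=2tz.
\end{gathered}
\end{equation}
There is no vertex algebra $V$, graded or not, with $P_2(V)\cong R$ (Theorem \ref{tneg}). Moreover, the vertex Poisson algebra of the arc space of $R$ has no quantization, even modulo $\hbar^5$ (Theorem \ref{tformal}). Thus the analogue for vertex algebras of Kontsevich's existence theorem is false.

The quantization problem for vertex Poisson algebras was posed in [Li1]. A chiral form of the formality theorem was proposed in [T], and an approach through a three-dimensional Poisson sigma model was proposed in [KZ] and carried out for principal $W$-algebras in [GWB]. An obstruction theory was developed in [BN], where the hope for a chiral formality theorem is also expressed. The obstructions known for smooth varieties are topological: the Pontryagin class for chiral differential operators and transitive Lie algebroids ([GMS], [Br]), and classes in $H^4_{\rm dR}$ for affine symplectic varieties [BN]. These vanish on affine space, and we know of no earlier example of a polynomial Poisson algebra that cannot be quantized. Our construction rests on the PBW theorem of [DK], and its correction term generalizes the familiar shift to the critical level. The bracket (\ref{eR}) is not new as a Poisson structure. In the coordinate $\log t$ it is an elliptic log symplectic structure of type $\widetilde E_7$, as studied in [Py].

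We do not claim that the bound $4/3$ is optimal. We also leave open whether there are counterexamples that are quadratic, or have fewer than four variables, or are positively graded with a bracket of degree $-1$.

Section 2 collects some identities that hold modulo $C_2(V)$. The construction of vertex algebras is given in Section 3. In Section 4 we treat the algebra $R$, and in Section 5 we adapt the argument to formal quantizations.

\section{Calculus modulo $C_2(V)$}

In this section we fix notation and record the formulas needed later. Let $V$ be a vertex algebra with products $a_nb$, and put $Da=a_{-2}{\bf 1}$. We use the standard identities
\begin{align}
[c_m,a_n]&=\sum_{j\ge0}\binom mj(c_ja)_{m+n-j},\label{ecomm}\\
a_nb&=\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}D^j(b_{n+j}a),\label{eskew}\\
(a_{-1}b)_{-1}c&=a_{-1}b_{-1}c+\sum_{j\ge0}(a_{-2-j}b_jc+b_{-2-j}a_jc).\label{eass}
\end{align}
The space $C_2(V)$ is spanned by the vectors $a_{-2}b$. The product and bracket of $P_2(V)$ are induced by $a_{-1}b$ and $a_0b$. We denote a vector and its class by the same letter.

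Let $F^2(V)$ be spanned by the vectors $a_{-3}b$ and $a_{-2}v$ with $a,b\in V$ and $v\in C_2(V)$. By [Li2], the spaces $P_2(V)$ and $C_2(V)/F^2(V)$ are the two lowest pieces of a graded vertex Poisson algebra, generated by $P_2(V)$ as a differential algebra. In particular, $f\,dg\mapsto g_{-2}f$ defines a surjection $\beta\mapsto\hat\beta$ from the K\"ahler one-forms of $P_2(V)$ onto $C_2(V)/F^2(V)$. For $\beta=\sum f_i\,dg_i$ we set
$$\beta[c]=\sum f_i\{c,g_i\}.$$
Define bilinear maps $A,B:V\times V\to P_2(V)$ by
$$A(a,b)=a_1b+C_2(V),\qquad B(a,b)=a_2b+C_2(V).$$
They depend on the vectors $a,b$ and not only on their classes.

\begin{lemma}\label{lAB}
The map $A$ is symmetric and $B$ is skew-symmetric. Both are invariant:
$$\{a,G(b,c)\}=G(a_0b,c)+G(b,a_0c)\qquad\mbox{for }G=A,B.$$
Furthermore,
\begin{align*}
A(c,a_{-1}b)&=A(c,a)b+aA(c,b)+\{\{c,a\},b\},\\
A(c,a_{-2}b)&=\{c,a\}b,\\
B(c,a_{-1}b)&=B(c,a)b+aB(c,b)+A(c_0a,b)+2\{A(c,a),b\},\\
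B(c,a_{-2}b)&=\{\{c,a\},b\}+2A(c,a)b.
\end{align*}
For $v\in F^2(V)$ we have $A(c,v)=0$, and there is a one-form $\theta$ with $B(c,v)=\theta[c]$ for all $c$.
\end{lemma}

\begin{proof}
The symmetry statements follow from (\ref{eskew}). Invariance and the four formulas are cases of (\ref{ecomm}). The same identity gives $A(c,a_{-3}b)=0$ and $B(c,a_{-3}b)=\{c,a\}b$. Together with the second and fourth formulas, this proves the last assertion.
\end{proof}

\begin{lemma}\label{lpbw}
Let $V$ be a vertex algebra over a commutative $\C$-algebra $k$. Suppose that the ordered monomials $(D^{r_1}u^{i_1})_{-1}\cdots(D^{r_s}u^{i_s})_{-1}{\bf 1}$ in certain vectors $u^1,\dots,u^n$ form a $k$-basis. Assume one of the following:

(i) The $u^i$ have positive degrees, $D$ has degree $0$, and for the resulting filtration the $(-1)$-product does not raise degree while the nonnegative products strictly lower it.

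(ii) The nonnegative products take values in $\hbar V$, where $\hbar\in k$ is nilpotent.

Then $P_2(V)=k[u^1,\dots,u^n]$.
\end{lemma}

\begin{proof}
Let $S\subset C_2(V)$ be the span of the basis monomials with a differentiated factor. For monomials $a,b$, expand $a_{-2}b=(Da)_{-1}b$ using (\ref{eass}) and reorder it using (\ref{ecomm}). The result is an element of $S$ plus vectors $a'_{-2}b'$ in whose formation a nonnegative product was used. These have smaller degree in case (i) and lie in $\hbar C_2(V)$ in case (ii). By induction, $C_2(V)=S$.
\end{proof}

\section{Constructing vertex algebras from a nonlinear Poisson bracket}

In this section we realize a class of polynomial Poisson algebras. We begin by recalling the theorem of De Sole and Kac.

Let $U=\bigoplus_i\C[D]u^i$ have finite rank, and give $D^ru^i$ a degree $\Delta_i>0$. Consider a sesquilinear skew-symmetric bracket $[\,\cdot\,_\lambda\,\cdot\,]:U\otimes U\to T(U)[\lambda]$ that strictly lowers degree, where $T(U)$ is the tensor algebra. The bracket extends to $T(U)$, together with a unital product $N$ satisfying $N(a,v)=a\otimes v$, by the following rules for $a,b\in U$ and $v,w\in T(U)$:
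\begin{align}
N(a\otimes v,w)&=a\otimes N(v,w)+\sum_{j\ge0}\frac{N(D^{j+1}a,v_jw)+N(D^{j+1}v,a_jw)}{(j+1)!},\label{eN}\\
[a_\lambda\, b\otimes w]&=N([a_\lambda b],w)+b\otimes[a_\lambda w]+\int_0^\lambda[[a_\lambda b]_\mu w]\,d\mu,\label{eLW}\\
[a\otimes v\,_\lambda w]&=N(e^{D\p_\lambda}a,[v_\lambda w])+N(e^{D\p_\lambda}v,[a_\lambda w])+\int_0^\lambda[v_\mu[a_{\lambda-\mu}w]]\,d\mu.\label{eRW}
\end{align}
Here $[v_\lambda w]=\sum_j\lambda^jv_jw/j!$. Let $\M_\Delta$ be spanned by the elements
$$v\otimes\Big(a\otimes b\otimes w-b\otimes a\otimes w-N\Big(\int_{-D}^0[a_\lambda b]\,d\lambda,\,w\Big)\Big)$$
for which $v\otimes a\otimes b\otimes w$ has degree at most $\Delta$.

\begin{theorem}[{[DK], Theorem 3.9}]\label{tDK}
Suppose that for all $i,j,k$ the element
$$J=[u^i{}_\lambda[u^j{}_\mu u^k]]-[u^j{}_\mu[u^i{}_\lambda u^k]]-[[u^i{}_\lambda u^j]_{\lambda+\mu}u^k]$$
lies in $\M_\Delta[\lambda,\mu]$ for some $\Delta<\Delta_i+\Delta_j+\Delta_k$. Then $T(U)/\bigcup_\Delta\M_\Delta$ is a vertex algebra with the induced bracket and with $(-1)$-product $N$. The ordered monomials in the $D^ru^i$ form a basis.
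\end{theorem}

\begin{theorem}\label{tpos}
Let $P=\C[u^1,\dots,u^n]$ be a Poisson algebra. Suppose that the $u^i$ can be given weights $0\le d_i<4/3$ such that every monomial of $\pi^{ij}=\{u^i,u^j\}$ has weight at most $d_i+d_j-1$. Then there is a vertex algebra $V$, freely generated by $u^1,\dots,u^n$, with $P_2(V)\cong P$ as Poisson algebras.
\end{theorem}

\begin{proof}
Repeated indices are summed, and subscripts on $f\in P$ denote partial derivatives. Let $M^f$ be the matrix with $(a,b)$-entry $\p_b\{f,u^a\}$, and write $M^i$ for $M^{u^i}$. Let $\sigma:\C[D^ru^i]\to T(U)$ be symmetrization. Define
\begin{equation}\label{ebr}
[u^i{}_\lambda u^j]=\sigma\Big(\pi^{ij}-\tfrac12\tr\big(M^j(\lambda+D)M^i\big)\Big).
\end{equation}
This bracket is skew-symmetric. It strictly lowers degree if $\Delta_i=d_i+\varepsilon$ with $\varepsilon>0$ small.

Give $D,\lambda,\mu$ weight one, and call their total exponent in a term its \emph{order}. The bracket (\ref{ebr}) lowers weight by at least one, and the rules above preserve this property. So $J$ has weight at most $d_i+d_j+d_k-2<2$. Hence no term of order two or more occurs in $J$ or arises when $J$ is reordered.

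Let $\Delta$ be the degree of $J$, which is less than $\Delta_i+\Delta_j+\Delta_k$. Modulo $\M_\Delta$, the letters in a term of order one commute. A word $w=u^{a_1}\otimes\cdots\otimes u^{a_r}$ of order zero is congruent to
\begin{equation}\label{esym}
\sigma\Big(u^{a_1}\cdots u^{a_r}+\tfrac12\sum_{p<q}w_{pq}\,D\pi^{a_pa_q}\Big),
\end{equation}
where $w_{pq}$ is the product of the letters other than the $p$th and $q$th. In this way we regard tensors as differential polynomials. We claim that, up to order two,
\begin{equation}\label{eext}
\begin{aligned}
{}[u^i{}_\lambda\,\sigma f]&=\{u^i,f\}-\tfrac12\tr\big(M^f(\lambda+D)M^i\big),\\
[\sigma f\,_\lambda u^i]&=\{f,u^i\}-\tfrac12\tr\big(M^i(\lambda+D)M^f\big).
\end{aligned}
\end{equation}

By (\ref{eN}) and (\ref{eLW}), $[u^i{}_\lambda w]$ is the sum of the words obtained by replacing one letter $u^{a_p}$ with $[u^i{}_\lambda u^{a_p}]$, plus
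$$\sum_{p<q}w_{pq}\,\pi^{ca_q}(\lambda+D)\p_c\pi^{ia_p}.$$
Average over the orderings of $w$. The corrections from (\ref{esym}) cancel, because they change sign when a word is reversed. We obtain
$$\{u^i,f\}-\tfrac12f_a\tr\big(M^a(\lambda+D)M^i\big)+\tfrac12f_{ab}\pi^{cb}(\lambda+D)\p_c\pi^{ia}.$$
This is the first formula, since the $(c,a)$-entry of $M^f-f_eM^e$ is $f_{ab}\pi^{bc}$.

By (\ref{eN}) and (\ref{eRW}), $[w_\lambda u^i]$ has three parts. The first is $\sum_pw_p\otimes\sigma\pi^{a_pi}$, where $w_p$ is $w$ without its $p$th letter. The second is $-\frac12\sum_p\tr(M^i(\lambda+D)(w_pM^{a_p}))$. The third is
$$\sum_{p<q}\p_c\pi^{a_pi}\,\pi^{a_qc}(\lambda+D)w_{pq}.$$
After averaging, (\ref{esym}) turns the first part into $\{f,u^i\}+\frac12f_{ab}\,\p_c\pi^{ai}D\pi^{bc}$. Adding the other two parts gives the second formula in (\ref{eext}).

The formulas (\ref{eext}) are related by skew-symmetry, and on terms of order one the rules reduce to the Leibniz rules. Therefore $J$ is the cyclic sum of $[u^i{}_{\lambda_1}[u^j{}_{\lambda_2}u^k]]$, taken modulo the image of $\lambda_1+\lambda_2+\lambda_3+D$. Its part of order zero is the Jacobi identity of $P$.

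Write $M_1,M_2,M_3$ for $M^i,M^j,M^k$, write $X_1,X_2,X_3$ for the corresponding Hamiltonian derivations, and put $M_s'=(\lambda_s+D)M_s$. Differentiating the Jacobi identity of $P$ gives
$$M^{\pi^{jk}}=X_2M_3-X_3M_2-[M_2,M_3].$$
So the part of order one of $[u^i{}_{\lambda_1}[u^j{}_{\lambda_2}u^k]]$ is congruent to
$$-\tfrac12\tr\Big((X_2M_3-X_3M_2-[M_2,M_3])M_1'+(X_1M_3)M_2'-(X_1M_2)M_3'\Big).$$
The terms containing an $X_s$ cancel in the cyclic sum. What remains is
$$\tfrac12(\lambda_1+\lambda_2+\lambda_3+D)\tr(M_1[M_2,M_3]),$$
which is congruent to zero. Thus Theorem \ref{tDK} applies. Lemma \ref{lpbw} and (\ref{ebr}) then give $P_2(V)\cong P$.
\end{proof}

\begin{corollary}
Let $L$ be a Lie--Rinehart algebra over $O=\C[x_1,\dots,x_m]$ that is free of finite rank over $O$. Then the Poisson algebra $S_O(L)$ is isomorphic to $P_2(V)$ for a freely generated vertex algebra $V$.
\end{corollary}

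\begin{proof}
Give the $x_i$ weight $0$ and a basis of $L$ weight $1$.
\end{proof}

\begin{remark}
For $m=0$ this is the finite-dimensional case of [DLM], Corollary 5.15, and (\ref{ebr}) is the affine vertex algebra at the critical level. The weights were needed only to apply Theorem \ref{tDK} and to discard terms of order two. The cancellation in order one holds for every polynomial bracket. The next section shows that order two can fail.
\end{remark}

\section{A Poisson algebra associated with no vertex algebra}

In this section we study the algebra $R$ of (\ref{eR}). Grade $R_0=\C[x,y,z]$ by $\deg x=\deg y=1$ and $\deg z=2$. Let $E$ be the Euler derivation, and set
$$\Phi=\tfrac14(x^4+y^4)+\tfrac12z^2.$$
The bracket of $R_0$ is the Jacobian bracket of $\Phi$, so $\Phi$ is central in $R_0$. Since $E$ is a derivation of this bracket and $\{t,f\}=tEf$, the Jacobi identity holds in $R$. The Pfaffian of (\ref{eR}) is $4t\Phi\ne0$, so a one-form $\beta$ on $R$ is determined by the values $\beta[c]$.

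The substitution $(x,y,z,t)\mapsto(y,x,-z,t)$ is a Poisson automorphism, which we call \emph{the symmetry}. The Hamiltonian derivations of $x,y,z$ on $R_0$ are
$$X=z\p_y-y^3\p_z,\qquad Y=-z\p_x+x^3\p_z,\qquad Z=y^3\p_x-x^3\p_y.$$

\begin{lemma}\label{lR0}
(1) A derivation of $R_0$ that kills $\Phi$ has the form $c\mapsto\theta[c]$ for a one-form $\theta$ on $R_0$. In particular, it is zero if it has degree at most $0$. If $\theta[c]=0$ for all $c\in R_0$, then $\theta\in R_0\,d\Phi$.

(2) Let $f\in R_0$ be homogeneous and let $\mu\in\C^\times$. If $\{f,a\}\equiv\mu fEa$ modulo $\Phi$ for all $a\in R_0$, then $\Phi$ divides $f$.

(3) If $f\in R_0$ and $Xf\in(\Phi)$, then $f\in\C[x]+(\Phi)$.
\end{lemma}

\begin{proof}
Part (1) is the exactness of the Koszul complex of $x^3,y^3,z$. For (2), note that $\Phi$ is irreducible, and take $a=f$ if $\deg f>0$ and $a=x$ otherwise. For (3), put $g=(x^4+y^4)/4$ and write $f\equiv f_0+zf_1$ with $f_0,f_1\in\C[x,y]$. Then $Xf\equiv z\p_yf_0-(f_1\p_yg+2g\p_yf_1)$. So $\p_yf_0=0$ and $\p_y(gf_1^2)=0$, and the latter forces $f_1=0$.
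\end{proof}

Suppose now that $V$ is a vertex algebra with $P_2(V)=R$, and choose vectors $x,y,z,t\in V$ lifting the generators. The letters $a,b,c,u$ will range over these generators unless stated otherwise. Put $A_{ab}=A(a,b)$ and $B_{ab}=B(a,b)$. Define lifts $\ell_{ab}=-\ell_{ba}$ of the brackets by
$$\ell_{xy}=z,\quad \ell_{yz}=x_{-1}x_{-1}x,\quad \ell_{zx}=y_{-1}y_{-1}y,\quad \ell_{ta}=(\deg a)(t_{-1}a-t_{-2}a)\ \ (a\ne t).$$
There are unique one-forms $\beta_{ab}=\sum_u\beta_{ab}^u\,du$ with $a_0b\equiv\ell_{ab}+\hat\beta_{ab}$ modulo $F^2(V)$. Uniqueness holds because $A(c,\hat\beta)=\beta[c]$. By (\ref{eskew}),
\begin{equation}\label{ebeta}
\beta_{ab}+\beta_{ba}=dA_{ab}.
\end{equation}

For an array $G=(G_{bc})$, let $\L_aG$ be its Lie derivative along $\{a,\cdot\}$:
$$(\L_aG)_{bc}=\{a,G_{bc}\}-\sum_u\big(\p_u\{a,b\}\,G_{uc}+\p_u\{a,c\}\,G_{bu}\big).$$
By Lemma \ref{lAB}, the invariance of $A$ reads
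\begin{equation}\label{e1}
(\L_aA)_{bc}-\beta_{ab}[c]-\beta_{ac}[b]=\rho_{ab}(c)+\rho_{ac}(b),
\end{equation}
where $\rho_{ab}=-\rho_{ba}$, $\rho_{xy}=0$, and
\begin{gather*}
\rho_{yz}(c)=3x\{\{c,x\},x\},\qquad \rho_{zx}(c)=3y\{\{c,y\},y\},\\
\rho_{ta}(c)=(\deg a)\big(\{\{c,t\},a\}-\{c,t\}a\big).
\end{gather*}
We refer to (\ref{e1}) as equation $(a;b,c)$. Replacing each lift $a$ by $a+\hat\nu_a$, for one-forms $\nu_a$, changes $A_{ab}$ and $\beta_{ab}$ respectively by
\begin{equation}\label{egauge}
\nu_a[b]+\nu_b[a]\qquad\mbox{and}\qquad \L_a\nu_b-\L_b\nu_a+d(\nu_a[b])-\sum_u\p_u\{a,b\}\,\nu_u.
\end{equation}

The algebra $R$ is bigraded by $E$-degree and $t$-degree, and its bracket respects the bigrading. A family indexed by generators has \emph{type} $(m,n)$ if the bidegree of each member exceeds the total bidegree of its indices by $(m,n)$. We call a type \emph{negative} if $n<0$, or if $n=0$ and $m<0$. Equations (\ref{ebeta})--(\ref{egauge}) split by type, and $\rho$ has type $(0,0)$.

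\begin{proposition}\label{pnormal}
The lifts can be chosen so that the $A_{ab}$ and the $\beta_{xb}$ have no components of negative type, and so that their components of type $(0,0)$ satisfy
\begin{gather*}
A_{xx}=3y^2+\kappa x^2,\quad A_{xy}=\kappa xy,\quad A_{yy}=3x^2+\kappa y^2,\quad A_{xz}=2\kappa xz,\quad A_{yz}=\kappa yz,\\
A_{tx}=\epsilon tx,\quad A_{ty}=0,\quad A_{tz}=t(z+\kappa xy),\quad \beta_{xy}=\beta_{xt}=0,\quad \beta_{xz}=3\kappa z\,dx
\end{gather*}
for some $\kappa,\epsilon\in\C$.
\end{proposition}

\begin{proof}
We treat one type $(m,n)$ at a time, and all symbols denote components of that type. There is nothing to prove for $n<-2$.

\emph{Step 1: $n<0$.} If $n=-2$, only $A_{tt}=f\in R_0$ and $\beta_{tt}$ can be nonzero. Equation $(a;t,t)$ gives $\{a,f\}+2fEa=0$ for $a=x,y,z$, hence for all $a\in R_0$. Taking $a=\Phi$ gives $f=0$.

Let $n=-1$. Then $A_{ab}=0$ and $\beta_{ab}=0$ for $a,b\ne t$. Also $A_{tt}=tf$ with $f\in R_0$, and $A_{tc}=Qc$ for $c\neq t$, where $Q$ is a derivation of $R_0$. For $a\ne t$, the form $\beta_{at}$ is a one-form on $R_0$, and equation $(a;t,c)$ gives
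$$\{a,Qc\}-Q\{a,c\}+Ea\,Qc=\beta_{at}[c].$$
Both sides are derivations in $c$, so we may take $c=\Phi$. This gives $\{a,Q\Phi\}+Ea\,Q\Phi=0$, whence $Q\Phi=0$ as before. By Lemma \ref{lR0}(1), a choice of $\nu_t$ makes $Q=0$, and then $\beta_{at}=h_a\,d\Phi$ with $h_a\in R_0$. Now $(a;t,t)$ reads
$$\{a,f\}+fEa=8h_a\Phi.$$
By Lemma \ref{lR0}(2), $f=f'\Phi$. The change $\nu_t=-\frac18f'd\Phi$ keeps $Q=0$ and makes $f=0$. Then every $h_a$ vanishes as well.

\emph{Step 2: $n=0$, $m\le0$, indices $x,y,z$.} By choosing $\nu_x,\nu_y\in\C\,dx+\C\,dy$, we remove the multiples of $z$ from $A_{xx},A_{xy},A_{yy}$. By choosing $\nu_z$, we then make $\beta_{xy}=0$. Let $\delta=1$ if $m=0$ and $\delta=0$ otherwise. Write $\beta=\beta_{xz}$ and
$$A_{xx}=3\delta y^2+p,\quad A_{xy}=q,\quad A_{yy}=3\delta x^2+r,\quad A_{zz}=9\delta x^2y^2+s.$$
Here $p,q,r\in\C[x,y]$ are forms of degree $k=m+2\le2$. Equations $(x;x,y)$ and $(x;y,y)$ give
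$$A_{xz}=Xq-\tfrac12Yp,\qquad A_{yz}=\tfrac12Xr.$$
Equations $(x;x,z)$, $(x;y,z)$ and $(x;z,z)$ then become
\begin{align}
z\beta^y-y^3\beta^z&=3y^2q+X^2q-\tfrac12(XY+Z)p,\label{eI}\\
s&=3y^2r+\tfrac12X^2r+z\beta^x-x^3\beta^z,\label{eII}\\
Xs+3y^2Xr&=2(y^3\beta^x-x^3\beta^y).\label{eIII}
\end{align}
We may also apply these equations to the lifts $(y,x,-z+\widehat{dA_{xy}},t)$, by the symmetry. This exchanges $p$ with $r$, keeps $q$, and replaces $s$ by $s-2Zq$.

Modulo $(z,y^3)$, equation (\ref{eI}) says $3y^2q+\frac12x^3\p_yp\equiv0$. So $\p_yp=0$ and $y$ divides $q$. By the symmetry, $\p_xr=0$ and $x$ divides $q$. Hence
$$p=p_0x^k,\qquad r=r_0y^k,\qquad q=q_0xy,$$
with $q_0=0$ for $k<2$ and $p_0=r_0=0$ for $k<0$. Now (\ref{eI}) reads $z\beta^y=y^3(\beta^z+2q_0x-\p_xp)$. Since $\deg\beta^y\le2$, we get $\beta^y=0$ and $\beta^z=\p_xp-2q_0x$. Substituting (\ref{eII}) into (\ref{eIII}) gives
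$$3y^3\beta^x-zX\beta^x=6yzr+6y^2Xr+\tfrac12X^3r=c_kr_0y^{k+1}z,$$
where $c_0=6$, $c_1=21/2$ and $c_2=12$. Thus $z$ divides $\beta^x$, which has degree $k$.

If $k<2$, it follows that $\beta^x=0$ and $r_0=0$, and $p_0=0$ by the symmetry. So all the components considered in this step vanish. If $k=2$, then $\beta^x=3r_0z$, and (\ref{eII}) and its symmetric form are
\begin{align*}
s&=2r_0y^4+4r_0z^2+2(q_0-p_0)x^4,\\
s-2q_0(y^4-x^4)&=2p_0x^4+4p_0z^2+2(q_0-r_0)y^4.
\end{align*}
Therefore $p_0=q_0=r_0$. Calling this number $\kappa$, we obtain the stated values.

\emph{Step 3: $n=0$, $m\le0$, index $t$.} Write $A_{tc}=tQc$ for $c\ne t$, where $Q$ is a derivation of $R_0$ of degree $m$. Write $\beta_{xt}=t\theta+h\,dt$, with $\theta$ and $h$ on $R_0$ of degree $m+1$. For $c=x,y,z$, equation $(x;t,c)$ divided by $t$ is
$$[X,Q]c-\theta[c]+hEc=\beta_{xc}(E)-A_{xc}-\delta(XEc+3y^3\p_zc).$$
By Step 2, the right side is $\delta$ times $0$, $-z-\kappa xy$ and $\kappa xz-y^3$ in the three cases. This equals $[X,Q_0]c$ for $Q_0=\delta(z+\kappa xy)\p_z$. So $Q'=Q-Q_0$ satisfies
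$$[X,Q']c=\theta[c]-hEc\qquad\mbox{for all }c\in R_0.$$
Taking $c=\Phi$ gives $X(Q'\Phi)=-4h\Phi$. By Lemma \ref{lR0}(3), $Q'\Phi\in\C x^{4+m}+\C\Phi$, and so $h=0$.

By Lemma \ref{lR0}(1), $Q'$ is determined by $Q'\Phi$, which lies in $(x^3,y^3,z)$. Hence $Q'=0$ for $m\le-2$, $Q'=\epsilon\p_x$ for $m=-1$, and $Q'=\epsilon x\p_x+\mu E$ for $m=0$. The change $\nu_t=\mu\,dt$ removes $\mu$. In every case we then have $[X,Q']=0$, so $\theta$ is a multiple of $d\Phi$, and $\theta=0$ by degree. For $m=-1$ we have found $A_{ty}=0$, so $A_{tx}=0$ by the symmetry. Finally, $A_{tt}=0$ for $m<0$ by degree.
\end{proof}

\begin{theorem}\label{tneg}
There is no vertex algebra $V$ such that $P_2(V)$ is isomorphic to $R$ as a Poisson algebra.
\end{theorem}

\begin{proof}
Suppose that $V$ exists, and choose the lifts as in Proposition \ref{pnormal}. By Lemma \ref{lAB}, there are one-forms $\theta_{ab}$ such that
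\begin{gather*}
B(c,a_0b)=\sum_u\p_u\{a,b\}\,B_{cu}+\theta_{ab}[c]+K_{ab}(c),\\
K_{ab}(c)=\Lambda_{ab}(c)+\sum_u\big(\{\{c,u\},\beta_{ab}^u\}+2A_{cu}\beta_{ab}^u\big).
\end{gather*}
Here $\Lambda_{ab}$ collects the remaining terms of $B(c,\ell_{ab})$. Terms of the form $f\{c,g\}$ may be absorbed into $\theta_{ab}[c]$. We have $A(c_0y,y)=\frac12\{c,A_{yy}\}$ and $A(c_0t,x)=\{c,A_{tx}\}-A(t,c_0x)$. So we may take $\Lambda_{aa}=\Lambda_{xy}=\Lambda_{yx}=0$ and
\begin{align*}
\Lambda_{xz}(c)&=-6y\{A_{cy},y\}-\{\{\{c,y\},y\},y\},\\
\Lambda_{xt}(c)&=A(t,c_0x)-2\{A_{ct},x\}+2xA_{ct}+\{\{c,t\},x\}.
\end{align*}
The invariance of $B$ becomes
\begin{equation}\label{e2}
(\L_aB)_{bc}+\theta_{ab}[c]-\theta_{ac}[b]+K_{ab}(c)-K_{ac}(b)=0.
\end{equation}

From now on we keep only components of type $(0,0)$. The expressions $K_{xb}$, $K_{yx}$ and $K_{yy}$ involve only the $A_{ab}$ and the $\beta_{xb}$, by (\ref{ebeta}). These have no components of negative type, so we may substitute the values of Proposition \ref{pnormal}. We find $K_{xy}=0$ and
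\begin{align*}
K_{xx}(y)&=(18+2\kappa^2)x^2y+5\kappa y^3,& K_{xx}(z)&=(4\kappa^2-9)x^2z+3\kappa y^2z,\\
K_{xz}(x)&=(3+6\kappa^2)x^2z+12\kappa y^2z,& K_{xz}(y)&=(6\kappa^2-36)xyz,\\
K_{xz}(t)&=6\kappa(1+\epsilon)txz-(1+3\kappa)ty^3,& K_{xt}(z)&=(5\kappa-2)txz-ty^3,\\
K_{yx}(y)&=4\kappa^2xy^2+7\kappa x^3,& K_{yy}(x)&=(18+2\kappa^2)xy^2+5\kappa x^3.
\end{align*}

Let $\pi$ be the Poisson bivector of $R$. For a bivector $e$, the coefficient of $\p_t\wedge\p_x\wedge\p_y\wedge\p_z$ in $\pi\wedge e$ is
$$\langle e\rangle=tx\,e_{yz}+ty\,e_{zx}+2tz\,e_{xy}+x^3e_{tx}+y^3e_{ty}+z\,e_{tz}.$$
Write $\langle B\rangle=t\psi$, where $\psi\in R_0$ has degree $4$. We compute the coefficient of $x^2y^2$ in $\psi$ in two ways.

First work modulo the ideal $I=(x^3,y^3,z)$, which contains all brackets of elements of $R_0$. Equation (\ref{e2}) for $(a;b,c)=(x;x,y)$ and $(y;x,y)$ gives
\begin{align*}
B_{zx}&\equiv-K_{xx}(y)\equiv-(18+2\kappa^2)x^2y,\\
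B_{yz}&\equiv K_{yx}(y)-K_{yy}(x)\equiv(2\kappa^2-18)xy^2.
\end{align*}
Therefore
\begin{equation}\label{e36}
\psi\equiv xB_{yz}+yB_{zx}\equiv-36x^2y^2\pmod I.
\end{equation}

Next apply $\langle\,\cdot\,\rangle$ to (\ref{e2}) with $a=x$. The vector field $\{x,\cdot\}=X-xt\p_t$ preserves $\pi$ and has divergence $-x$. Hence $\langle\L_xB\rangle=tX\psi$. The $\theta$-terms are obtained by letting an endomorphism act on $\pi$, so they contribute its trace times a multiple of $\langle\pi\rangle=8t\Phi$. This trace is a linear form in $x,y$, by degree. With $e_{bc}=K_{xb}(c)-K_{xc}(b)$, we conclude that
\begin{equation}\label{ePf}
tX\psi+\langle e\rangle\in t\Phi\,(\C x+\C y).
\end{equation}
The right side is even in $z$, so the coefficient of $tx^2yz$ on the left is zero. Only the first three terms of $\langle e\rangle$ contribute to this coefficient, and they give
$$(36-6\kappa^2)+(12+2\kappa^2)+2(18+2\kappa^2)=84.$$
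The contribution of $tX\psi$ is twice the coefficient of $x^2y^2$ in $\psi$. That coefficient is therefore $-42$, which contradicts (\ref{e36}).
\end{proof}

\section{A vertex Poisson algebra without quantization}

In this section we show that the obstruction persists for formal deformations. Let $J(R)$ be the differential polynomial algebra in $x,y,z,t$. It is a vertex Poisson algebra with $a_0b=\{a,b\}$ and $a_nb=0$ for $a,b\in R$ and $n\ge1$ (see [A]).

\begin{definition}
A \emph{quantization of $J(R)$ modulo $\hbar^N$} is a vertex algebra $V$, free over $\C[\hbar]/(\hbar^N)$, whose nonnegative products lie in $\hbar V$, together with an isomorphism of vertex Poisson algebras $V/\hbar V\cong J(R)$. Here $V/\hbar V$ carries the products $\hbar^{-1}a_nb$ for $n\ge0$.
\end{definition}

A formal quantization in the sense of [Li1] or [BN] gives such a $V$ for every $N$. The one new difficulty is that the Poisson bracket of $R$ may itself be deformed. The next lemma controls this. The untwisted cohomology of $R_0$ that enters its proof is known in general [Pi].

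\begin{lemma}\label{ldef}
Every Poisson deformation of $R$ over $\C[\hbar]/(\hbar^2)$ is isomorphic to one of the following form. The bracket of $x,y,z$ is the Jacobian bracket of $\Phi_\hbar=\frac12\alpha z^2+g(x,y)$, and $\{t,f\}=\tau tEf$. Here $g$ is a binary quartic, $\Phi_\hbar\equiv\Phi$ modulo $\hbar$, and $\tau\equiv1$ modulo $\hbar$.
\end{lemma}

\begin{proof}
Let $\pi'$ be a Poisson $2$-cocycle of type $(m,n)$, so that $n\ge-1$. Suppose that $n\ge0$ and $m\ne0$. The Hamiltonian vector field of $\log t$ is $E$, so
$$m\pi'=\L_E\pi'=\pm[\pi,t^{-1}\pi'(t,\cdot)].$$
The vector field $t^{-1}\pi'(t,\cdot)$ is polynomial, so $\pi'$ is exact.

In the remaining cases write $\pi'=t^n(P+t\p_t\wedge Q)$, with a bivector $P$ and a vector field $Q$ on $R_0$. Either $m=0$, or $n=-1$ and $P=0$. Up to sign, the Poisson differential acts on $P$ and $Q$ separately by $d_\mu=[\pi_0,\cdot]+\mu E\wedge$, where $\pi_0$ is the bivector of $R_0$ and $\mu=\pm n$. We fix signs so that $d_\mu f=\{f,\cdot\}-\mu fE$. Then $d_\mu Q=0$ means
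$$Q\{a,b\}-\{Qa,b\}-\{a,Qb\}=\mu(Ea\,Qb-Eb\,Qa).$$
Taking $a=\Phi$ gives
\begin{equation}\label{eQ}
\{Q\Phi,b\}=\mu(Q\Phi\,Eb-4\Phi\,Qb).
\end{equation}

Let $\mu\ne0$. By Lemma \ref{lR0}(2), $\Phi$ divides $Q\Phi$. After subtracting some $d_\mu f$ we may assume $Q\Phi=0$, and then $Q=0$ by (\ref{eQ}). So $H^1(d_\mu)=0$.

For $m=0$, identify $P$ with the one-form $\omega=P_{yz}\,dx+P_{zx}\,dy+P_{xy}\,dz$ of degree $4$. Up to signs, $d_\mu P$ is the polynomial $d\Phi\wedge d\omega/(dx\,dy\,dz)+\mu\,\omega(E)$. Taking $\omega$ exact shows that $H^3(d_\mu)=0$ in degree $0$. Clearly $H^0(d_\mu)=0$ in degree $0$. The four terms of the complex in degree $0$ have dimensions $1,8,16,9$, so its Euler characteristic is zero. Hence $H^2(d_\mu)=0$ in degree $0$. Thus $\pi'$ is exact whenever $n\ne0$.

Finally let $m=n=0$. By (\ref{eQ}), $Q\Phi$ is central. Lemma \ref{lR0}(3) and the symmetry give $Q\Phi\in\C\Phi$, and so $Q\in\C E$ by Lemma \ref{lR0}(1). Also $d\Phi\wedge d\omega=0$. Since $d\omega$ corresponds to a derivation of degree $0$ that kills $\Phi$, we get $d\omega=0$. So $P$ is the Jacobian bracket of a polynomial of degree $4$. A term $zq(x,y)$ in this polynomial is the coboundary of $q\p_z$ and can be removed.
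\end{proof}

\begin{theorem}\label{tformal}
The vertex Poisson algebra $J(R)$ has no quantization modulo $\hbar^5$. In particular, it has no formal quantization.
\end{theorem}

\begin{proof}
Suppose that $V$ is one, and let $k=\C[\hbar]/(\hbar^5)$. The ordered monomials in lifts of $x,y,z,t$ and their derivatives form a $k$-basis of $V$. By Lemma \ref{lpbw}, $P_2(V)=k[x,y,z,t]$. Its bracket is $\hbar\pi_\hbar$, where $\pi_\hbar$ is a Poisson deformation of $\pi$ modulo $\hbar^2$. After changing the lifts, we may assume that $\pi_\hbar$ has the form given in Lemma \ref{ldef} modulo $\hbar^2$.

Define $\ell_{ab}$ as before, with $\hbar t_{-2}a$ in place of $t_{-2}a$. From the products of $J(R)$ we get
$$a_0b\equiv\hbar\ell_{ab}+\hbar^2(\ell'_{ab}+\hat\beta_{ab})\pmod{\hbar^2F^2(V)},$$
where $\ell'_{ab}=-\ell'_{ba}$ is a $k$-linear combination of undifferentiated monomials. Also $A(a,b)$ and $B(a,b)$ are divisible by $\hbar^2$. We now denote them by $\hbar^2A_{ab}$ and $\hbar^2B_{ab}$.

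By Lemma \ref{lAB},
$$A(c,\ell'_{ab})\equiv0\pmod{\hbar^2},\qquad B(c,\ell'_{ab})\equiv\hbar^2\sum_u(\p_u\ell'_{ab})B_{cu}\pmod{\hbar^3}.$$
Hence the coefficient of $\hbar^3$ in the invariance of $A$ is (\ref{e1}), for $A_{ab}$ and $\beta_{ab}$ taken modulo $\hbar$. Equation (\ref{ebeta}) also holds modulo $\hbar$, and the changes $a\mapsto a+\hbar\hat\nu_a$ act by (\ref{egauge}). The proof of Proposition \ref{pnormal} used nothing else, so we may assume its conclusion modulo $\hbar$.

The invariance of $B$, divided by $\hbar^3$, becomes
$$(\L_aB)_{bc}+\theta_{ab}[c]-\theta_{ac}[b]+\hbar\big(K_{ab}(c)-K_{ac}(b)\big)=0$$
over $\C[\hbar]/(\hbar^2)$. Here $\L_a$ and $\theta[\,\cdot\,]$ are formed with $\pi_\hbar$, while $K$ is the same as in Section 4. Since $\pi_\hbar$ has type $(0,0)$, we may again keep only components of that type. Form $\langle\,\cdot\,\rangle$ with $\pi_\hbar$, write $\langle B\rangle=t\psi$, and put $I_\hbar=(\p_xg,\p_yg,z)$. This ideal contains $\Phi_\hbar$, $\hbar x^3$ and $\hbar y^3$. The argument for (\ref{e36}) gives
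$$\psi\equiv-36\hbar x^2y^2\pmod{I_\hbar}.$$

On the other hand, (\ref{ePf}) becomes $t\{x,\psi\}+\hbar\langle e\rangle\in t\Phi_\hbar\cdot(x,y)$, with a linear form in $x,y$ as the last factor. Write $\psi=\psi_4+z\psi_2+\mu\Phi_\hbar$, where $\psi_4,\psi_2$ are forms in $x,y$. The part of $\{x,\psi\}$ that is odd in $z$ is $\alpha z\,\p_y\psi_4$. So $\p_y\psi_4$ is divisible by $\hbar$, and the coefficient of $x^2y^2$ in $\psi_4$ is $-42\hbar$. The same equation for $a=y$, taken modulo $\hbar$, shows that $\p_x\psi_4$ is divisible by $\hbar$. Thus $\hbar$ divides $\psi_4$, and
$$\psi\equiv-42\hbar x^2y^2\pmod{I_\hbar}.$$

It follows that $6\hbar x^2y^2\in I_\hbar$. This is impossible, because $x\p_xg$, $y\p_xg$, $x\p_yg$, $y\p_yg$ and $x^2y^2$ form a basis of the binary quartics over $\C[\hbar]/(\hbar^2)$.
\end{proof}

\begin{thebibliography}{GWB}
\bibitem[A]{A} T. Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, Math. Z. 270 (2012).
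\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, Proc. Natl. Acad. Sci. USA 83 (1986).
\bibitem[Br]{Br} P. Bressler, The first Pontryagin class, Compos. Math. 143 (2007).
\bibitem[BN]{BN} D. Butson and S. Nair, On the deformation theory of chiral quantizations, arXiv:2606.27341.
\bibitem[DK]{DK} A. De Sole and V. Kac, Freely generated vertex algebras and non-linear Lie conformal algebras, Comm. Math. Phys. 254 (2005); arXiv:math-ph/0312042.
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Vertex Lie algebras, vertex Poisson algebras and vertex algebras, arXiv:math/0102127.
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, Vertex Operator Algebras and the Monster, Academic Press, 1988.
\bibitem[GWB]{GWB} N. Garner, B. R. Williams and P.-H. Balduf, The holomorphic-topological Poisson sigma model and quantization of affine $W$-algebras, arXiv:2611.23377.
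\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov and V. Schechtman, Gerbes of chiral differential operators II, Invent. Math. 155 (2004).
\bibitem[KZ]{KZ} A. Z. Khan and K. Zeng, Poisson vertex algebras and three dimensional gauge theory, arXiv:2502.13227.
\bibitem[Ko]{Ko} M. Kontsevich, Deformation quantization of Poisson manifolds, Lett. Math. Phys. 66 (2003).
\bibitem[Li1]{Li1} H. Li, Vertex algebras and vertex Poisson algebras, Commun. Contemp. Math. 6 (2004).
\bibitem[Li2]{Li2} H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).
\bibitem[Pi]{Pi} A. Pichereau, Poisson (co)homology and isolated singularities, J. Algebra 299 (2006).
\bibitem[Py]{Py} B. Pym, Elliptic singularities on log symplectic manifolds and Feigin--Odesskii Poisson brackets, Compos. Math. 153 (2017).
\bibitem[T]{T} D. Tamarkin, Deformations of chiral algebras, Proceedings of the ICM, Beijing, 2002.
\bibitem[Zh]{Zh} Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
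\end{thebibliography}

\end{document}
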